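\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A HALF-SPACE DE GIORGI THEOREM IN EVERY DIMENSION AND BOUNDARY REGULARITY OF PHASE INTERFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimizers and the monotone solutions of the Allen--Cahn equation
\[
\Delta u=W'(u)\quad\mbox{in }\{x_n>0\},\qquad u=h(x_1)\quad\mbox{on }\{x_n=0\},
\]
where $h$ is a monotone connection between the wells of $W$. In every dimension, and for arbitrarily degenerate wells, they depend only on $x_1$ and $x_n$. There is exactly one of them for each asymptotic contact angle $\theta\in[0,\pi]$.

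For nondegenerate wells we deduce a boundary regularity theorem for minimizers in smooth bounded domains, again in every dimension. Where the interface is attached to the boundary, the transition layer converges to the profile selected by the contact angle of the limit interface, and its level sets have no singular points.
\end{abstract}

\section{Introduction}

The coexistence of two phases is commonly described by a function $u$ with values in $[-1,1]$ that minimizes the energy
\begin{equation}\label{J}
J(u,D):=\int_D e(u)\,dx,\qquad e(u):=\frac12|\nabla u|^2+W(u),
\end{equation}
where $W$ vanishes only at the pure phases $\pm1$. Seen from far away, the transition layer of a minimizer is close to an area-minimizing hypersurface. This holds in measure by $\Gamma$-convergence~\cite{Mo87}, and uniformly by the density estimates of L. Caffarelli and A. C\'ordoba~\cite{CC}.

Away from the boundary, the fine structure of the layer is the subject of De Giorgi's conjecture. O. Savin~\cite{Sa} proved that entire minimizers are one-dimensional when $n\le7$, and so are monotone solutions with limits $\pm1$ when $n\le8$. See~\cite{CFFFS,OA} for recent work removing the assumption on the limits. Both statements fail in higher dimensions~\cite{dPKW,LWW}, reflecting the existence of singular minimizing cones.

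At the boundary, minimal hypersurfaces behave better. By the theorems of W. Allard~\cite{Al} and of R. Hardt and L. Simon~\cite{HS}, an oriented area-minimizing hypersurface is regular near a smooth boundary \emph{in every dimension}. Likewise, the Bernstein theorem over a half-space has no dimensional restriction~\cite{EW}. It is natural to ask whether the same is true for phase transitions with Dirichlet data.

The $\Gamma$-limit of the Dirichlet problem was found in~\cite{ORS}. The half-space De Giorgi problem was considered by W. Du, L. Wang and Y. Yang~\cite{DWY}, for data which are traces of one-dimensional solutions. They state that monotone solutions with limits $\pm1$ are one-dimensional, and ask whether the limit assumption can be dropped in the orthogonal case. We will see that this statement needs to be corrected, and that the limit assumption is always automatic, see Remark~\ref{remDWY}. In dimension two, and for systems, Z. Geng~\cite{Ge} classified the blow-downs of half-plane minimizers and proved that each minimizer has only one blow-down. That work does not address whether the blow-down determines the minimizer.

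Related problems, different from ours, concern entire solutions with nodal set in a half-space~\cite{HLSWW,Le} and boundary estimates under Neumann conditions~\cite{DDPS}. In the line bundle model of~\cite{BdPG}, the classification of boundary profiles and regularity up to the boundary are posed as open questions.

In this paper we solve the Dirichlet classification problem in all dimensions. Minimizers and monotone solutions coincide, they are two-dimensional, and they are parametrized by their angle at infinity (Theorem~\ref{main}). We then identify the boundary layer in curved domains and prove that it is regular (Theorem~\ref{reg}).

The classification does not use improvement of flatness. A density estimate up to the boundary shows that a minimizer is uniformly close to a wedge at some large scale. We then bend the line where the datum changes phase into a very large sphere, and compare with an axially symmetric minimizer. For the latter the problem is planar, and a conserved flux carries the angle from the large scale to the unit scale in a single step.

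Flux identities for the planar equation are well known, see~\cite{Gu} and, in the half-plane,~\cite{Ge}. Here we need one for functions that minimize only up to a small additive error. The device of regarding a minimizer of one energy as such an approximate minimizer of a nearby one is used by S. Dipierro, A. Farina, G. Giacomin and E. Valdinoci~\cite{DFGV} to transfer density estimates from nonlocal to local energies. We use it to pass from curved to flat boundaries and from $n$ variables to two.

\section{Mathematical framework and main results}

Let $n\ge2$. We write $x=(x_1,x',x_n)$ with $x'\in\R^{n-2}$, and set
\[
\R^n_+:=\{x_n>0\},\qquad H:=\{x_n\ge0\},\qquad \Gamma_0:=\{x_1=x_n=0\},\qquad B_r^+:=B_r\cap\R^n_+.
\]
We call $\{x_n=0\}$ the \emph{wall}. Throughout, we assume that
\begin{gather}
W\in C^2([-1,1]),\qquad W>0\mbox{ in }(-1,1),\qquad W(\pm1)=W'(\pm1)=0,\label{W}\\
h\in C^{1,1}(\R),\qquad h'\ge0,\qquad h(\pm\infty)=\pm1.\label{h}
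\end{gather}
We extend $W$ by $\frac12W''(\pm1)(t\mp1)^2$ for $\pm t>1$, so that truncation at $\pm1$ does not increase the energy. We let
\[
\Phi(t):=\int_{-1}^t\sqrt{2W},\qquad \sigma:=\Phi(1),
\]
and we denote by $q$ the one-dimensional profile, that is, $q'=\sqrt{2W(q)}$ and $q(0)=0$.

We consider solutions $u\in C^2(\R^n_+)\cap C(H)$ of
\begin{equation}\label{P}
\Delta u=W'(u)\ \mbox{ and }\ |u|\le1\ \mbox{ in }\R^n_+,\qquad u(x_1,x',0)=h(x_1).
\end{equation}
By elliptic estimates they are uniformly bounded in $C^{1,1/2}(H)$.

\begin{defn}
Let $D$ be open and bounded and $\eta\ge0$. A function $u\in H^1(D)$ with $|u|\le1$ is an $\eta$-minimizer of $J$ in $D$ if
\[
J(u,D)\le J(u+\varphi,D)+\eta\qquad\mbox{for all }\varphi\in H^1_0(D).
\]
A solution of~\eqref{P} is a minimizer if it is a $0$-minimizer in every $B_r^+$.
\end{defn}

The same terminology is used for other energies. An $\eta$-minimizer in $D$ is also an $\eta$-minimizer in each open subset of $D$.

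For $\theta\in[0,\pi]$ we set
\[
\omega_\theta:=(\cos\theta,0,\sin\theta),\qquad \nu_\theta:=(\sin\theta,0,-\cos\theta),
\]
and we consider the half-hyperplane and the closed wedge
\[
P_\theta:=\Gamma_0+[0,\infty)\,\omega_\theta,\qquad K_\theta:=\bigcup_{0\le\phi\le\theta}P_\phi .
\]
We say that a family of functions \emph{converges to the wedge $K_\theta$} if it converges to $2\chi_{K_\theta}-1$ uniformly on compact subsets of $H\setminus P_\theta$. When $n=2$ we write points as $z=(s,t)$, and we define the \emph{flux} of a solution $U$ by
\begin{equation}\label{flux}
F(U):=\int_\R h'(s)\,\partial_tU(s,0)\,ds.
\end{equation}

\subsection{Classification in the half-space}

\begin{thm}[Half-space De Giorgi theorem]\label{main}
Assume~\eqref{W} and~\eqref{h}.
\begin{itemize}
\item[(i)] Let $n=2$. For each $\theta\in[0,\pi]$ there is exactly one minimizer $U_\theta$ such that $U_\theta(R\,\cdot)$ converges to the wedge $K_\theta$ as $R\to\infty$. It depends continuously on $\theta$ in $C^1_{\rm loc}(H)$, and
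\[
F(U_\theta)=-\sigma\cos\theta.
\]
Moreover, in $\R^2_+$ we have $\partial_sU_\theta>0$, and $U_\theta<U_\beta$ whenever $\theta<\beta$.
\item[(ii)] Let $n\ge2$. Every solution of~\eqref{P} satisfies
\[
U_0(x_1,x_n)\le u(x)\le U_\pi(x_1,x_n)\qquad\mbox{and}\qquad\lim_{x_1\to\pm\infty}u(x)=\pm1.
\]
\item[(iii)] Let $n\ge2$. For a solution $u$ of~\eqref{P} the following are equivalent:
\begin{itemize}
\item[(a)] $u$ is a minimizer;
\item[(b)] $\partial_1u\ge0$;
\item[(c)] $u(x)=U_\theta(x_1,x_n)$ for some $\theta\in[0,\pi]$.
\end{itemize}
\end{itemize}
\end{thm}

The wells may be degenerate to any order, and $h$ may approach $\pm1$ arbitrarily slowly. The angles $0$ and $\pi$ describe complete wetting, in which the interface is asymptotically tangent to the wall.

\begin{cor}\label{cor}
Let $\alpha\in(0,\pi/2]$ and $h(s)=q(s\sin\alpha)$. A solution of~\eqref{P} with $\partial_1u\ge0$ is one-dimensional if and only if its angle $\theta$ equals $\alpha$ or $\pi-\alpha$.
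\end{cor}

\begin{rem}\label{remDWY}{\rm
For nondegenerate wells, Corollary~\ref{cor} is set in the framework of~\cite{DWY}. All the functions $U_\theta$ satisfy the hypotheses of Theorem~1.1 in the arXiv version of that paper, but at most two of them are one-dimensional. Hence that statement holds only after adding the condition $\theta\in\{\alpha,\pi-\alpha\}$. The other angles are already visible in the linearized problem: for $\alpha=\pi/2$, the function $t\,q'(s)$ solves the equation linearized at $q(s)$ and vanishes on the wall.

A planar example that is not one-dimensional, for $\alpha=\pi/4$, is attributed in~\cite{DWY} to Andersson, as evidence that the limit assumption is necessary. By Theorem~\ref{main}(ii), every solution of~\eqref{P} satisfies that assumption.}
\end{rem}

\subsection{Boundary regularity}

Let $\Omega\subset\R^n$ be a smooth bounded domain with inner normal $N$. No convexity is required. Let $\mathfrak d\in C^\infty(\partial\Omega)$ be such that $|\nabla\mathfrak d|=1$ on $\Gamma:=\{\mathfrak d=0\}\neq\emptyset$. Given $\e_k\downarrow0$, let $v_k:\overline\Omega\to[-1,1]$ minimize
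\[
\int_\Omega\frac{\e_k}2|\nabla v|^2+\frac{W(v)}{\e_k}\,dx\qquad\mbox{subject to}\qquad v=h(\mathfrak d/\e_k)\ \mbox{ on }\partial\Omega.
\]
These energies are bounded, so after passing to a subsequence we assume that $v_k\to2\chi_E-1$ in $L^1(\Omega)$ for some $E\subset\Omega$. For $p\in\Gamma$ we set
\[
\pi_p(y):=\big(y\cdot\nabla\mathfrak d(p),\,y\cdot N(p)\big)\in\R^2.
\]
In the next result only, we also assume that, for some $C,c>0$,
\begin{equation}\label{nd}
W''(\pm1)>0,\qquad 1-|h(s)|\le Ce^{-c|s|},\qquad h'>0\mbox{ on }\{|h|<1\}.
\end{equation}

\begin{thm}[Boundary regularity in every dimension]\label{reg}
Assume~\eqref{W}, \eqref{h} and~\eqref{nd}. There is a continuous function $\theta:\Gamma\to[0,\pi]$ with the following properties.
\begin{itemize}
\item[(i)] For each $p\in\Gamma$, we have $(E-p)/\lambda\to\pi_p^{-1}(K_{\theta(p)})$ in $L^1_{\rm loc}(\R^n)$ as $\lambda\downarrow0$.
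\item[(ii)] For each $R>0$,
\[
\lim_{k\to\infty}\ \sup_{p\in\Gamma}\ \big\|v_k(p+\e_k\,\cdot)-U_{\theta(p)}\circ\pi_p\big\|_{C^1(B_R\cap\,\e_k^{-1}(\overline\Omega-p))}=0 .
\]
\item[(iii)] For each $m\in(0,1)$ there is $c_0>0$ such that, for all large $k$,
\begin{equation}\label{grad}
|\nabla v_k|\ge c_0/\e_k\qquad\mbox{in }\{|v_k|\le m\}\cap\{\dist(\cdot,\Gamma)<c_0\}.
\end{equation}
Furthermore, if $|v_k(\xi_k)|\le m$, $\xi_k\to p\in\Gamma$ and $\dist(\xi_k,\Gamma)/\e_k\to\infty$, then
\begin{equation}\label{normal}
\frac{\nabla v_k(\xi_k)}{|\nabla v_k(\xi_k)|}\to\sin\theta(p)\,\nabla\mathfrak d(p)-\cos\theta(p)\,N(p).
\end{equation}
\end{itemize}
\end{thm}

Thus the level sets are regular in a neighborhood of $\Gamma$ that does not depend on $k$. By~(ii), the condition $\dist(\xi_k,\Gamma)/\e_k\to\infty$ cannot be omitted unless $U_{\theta(p)}$ is one-dimensional.

\medskip

Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{S3}, and Theorem~\ref{reg} in Section~\ref{S4}. Appendix~\ref{AppA} identifies the sharp interface limits, and Appendix~\ref{AppB} contains three applications of the maximum principle.

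\section{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\label{S3}

We use two elementary tools. The first is the identity
\begin{equation}\label{lattice}
J(\max\{v,w\},D)+J(\min\{v,w\},D)=J(v,D)+J(w,D).
\end{equation}
The second adjusts boundary values. If $v,b$ take values in $[-1,1]$ and $d\ge0$, we set
\begin{equation}\label{med}
[v]_{b,d}:=\min\big\{\max\{v,b-d\},\,b+d\big\}.
\end{equation}
This function takes values in $[-1,1]$, equals $b$ where $d=0$, and equals $v$ where $d\ge|v-b|$. Its Lipschitz constant is at most the largest of those of $v$ and $b\pm d$.

\subsection{A density estimate up to the boundary}

To treat flat and curved walls together, we allow slowly varying metrics. Let $\e_k\ge0$ tend to $0$, and let $g_k$ be smooth metrics on $B_{c/\e_k}$ with
\[
g_k(0)=I\qquad\mbox{and}\qquad|D^jg_k|\le C_j\e_k^j\quad\mbox{for all }j\ge1.
\]
A sequence $u_k:B^+_{c/\e_k}\to[-1,1]$ is \emph{admissible} if $u_k=h(x_1)$ on the wall and $u_k$ minimizes~\eqref{J} computed in the metric $g_k$. For $\e_k=0$ this means that $u_k$ is a minimizer of~\eqref{P}. Points $x_k\in H$ are admissible if $\e_k|x_k|\to0$. Scales $r_k$ are admissible if $r_k\to\infty$ and $\e_kr_k\to0$.

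On the corresponding balls, the two energies agree up to a factor $1+o(1)$, and the $u_k$ are uniformly bounded in $C^{1,1/2}$. Comparing $u_k$ with $[1]_{u_k,d}$, where $d$ is the distance from the boundary of $B_{r_k}(x_k)\cap\R^n_+$, we get
\begin{equation}\label{ub}
J\big(u_k,B_{r_k}(x_k)\cap\R^n_+\big)\le Cr_k^{n-1}.
\end{equation}
We put
\[
\hat u_k(y):=u_k(x_k+r_ky),\qquad \mu_k:=\Big(\frac{|\nabla\hat u_k|^2}{2r_k}+r_kW(\hat u_k)\Big)\,dy.
\]
Up to a subsequence and a shift of $x_k$ of size $O(r_k)$, one of the three cases below occurs. We let $H':=\R^n$ in the first case and $H':=H$ in the other two.

\begin{prop}\label{cpt}
Along a subsequence, $\hat u_k\to2\chi_G-1$ in $L^1_{\rm loc}(H')$ and $\mu_k\rightharpoonup\mu:=\sigma\Hn\llcorner M$ as Radon measures in $\R^n$, where:
\begin{itemize}
\item[(I)] if $x_{k,n}/r_k\to\infty$, then $G$ minimizes the perimeter in $\R^n$ and $M=\partial G$;
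\item[(II)] if $x_{k,n}=0$ and $x_{k,1}/r_k\to+\infty$, then $G=\R^n$ or $G=\{y_n<c\}$ with $c\ge0$, and $M=\partial G$; if instead $x_{k,1}/r_k\to-\infty$, the same holds for the complement of $G$;
\item[(III)] if $x_k\in\Gamma_0$, then $G=K_\theta$ and $M=P_\theta$ for some $\theta\in[0,\pi]$.
\end{itemize}
\end{prop}

The proof is in Appendix~\ref{AppA}. Let $\kappa_0:=\sigma\Hn(P_0\cap B_1)$. By the monotonicity formula for minimal hypersurfaces in case~(I), and by inspection in the other cases,
\begin{equation}\label{sharp}
\mu(B_\rho(y))\ge\kappa_0\rho^{n-1}\qquad\mbox{for all }y\in M\mbox{ and }\rho>0.
\end{equation}
We now transfer this bound to the diffuse interface, obtaining a boundary version of the energy density estimate of~\cite{CC}.

\begin{lem}[Density estimate]\label{dens}
If $u_k$, $x_k$ and $r_k$ are admissible and $|u_k(x_k)|\le m<1$, then
\[
\liminf_{k\to\infty}\,r_k^{1-n}J\big(u_k,B_{r_k}(x_k)\cap\R^n_+\big)>0.
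\]
Consequently, the convergence of $\hat u_k$ in Proposition~\ref{cpt} is uniform on compact subsets of $H'\setminus M$.
\end{lem}

\begin{proof}
Set $\Theta_k(r):=r^{1-n}J(u_k,B_r(x_k)\cap\R^n_+)$, and suppose that $\Theta_k(r_k)\to0$ along a subsequence. By case~(III), $\dist(x_k,\Gamma_0)\to\infty$. Then $x_{k,n}\to\infty$, by Lemma~\ref{B1}. So we may assume that $u_k(x_k+\cdot)$ converges in $C^1_{\rm loc}(\R^n)$ to an entire solution $v$ with $|v(0)|\le m$. In particular $J(v,B_1)>0$.

Modica's monotonicity formula~\cite{Mo89} states that $r^{1-n}J(v,B_r)$ is nondecreasing for any bounded entire solution, provided that $W\in C^2$ is nonnegative. Fix
\[
0<\kappa<\min\{J(v,B_1),\,2^{1-n}\kappa_0\}.
\]
For each $A>1$ we then have $\Theta_k>\kappa$ on $[1,A]$ for large $k$. Hence the first radius $\rho_k\ge1$ with $\Theta_k(\rho_k)=\kappa$ satisfies $\rho_k\to\infty$, $\rho_k\le r_k$ and $\Theta_k(\rho_k/2)>\kappa$. A limit measure at center $x_k$ and scale $\rho_k$ therefore has $\mu(\overline{B_{1/2}})>0$ and $\mu(B_1)\le\kappa$. This contradicts~\eqref{sharp}.

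Finally, let $y_k\to y\in H'$ with $|\hat u_k(y_k)|\le m$ along a subsequence. The first part, used at the scales $\lambda r_k$ for each $\lambda>0$, gives $y\in M$. So $|\hat u_k|\to1$ locally uniformly in $H'\setminus M$. The sign is determined by continuity and by the convergence in $L^1_{\rm loc}$.
\end{proof}

\subsection{The planar problem}

In this subsection $n=2$. For a weight $a$ we write $J_a(v,D):=\int_Da\,e(v)$. For $|v|\le1$ we set
\begin{equation}\label{bog}
\D_\theta(v,D):=\frac12\int_D\big|\nabla v-\sqrt{2W(v)}\,\nu_\theta\big|^2=J(v,D)-\int_D\nu_\theta\cdot\nabla\Phi(v).
\end{equation}
The last integral depends only on the boundary values of $v$. We consider sequences such that
\begin{equation}\label{wts}
T_k\to\infty,\quad \eta_k\to0,\quad a_k\in C^1\big(\overline{B^+_{T_k}}\big),\quad a_k(0)=1,\quad T_k\|\nabla a_k\|_\infty\to0.
\end{equation}

\begin{lem}[Flux of approximate minimizers]\label{fl}
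Assume~\eqref{wts}. Let $w_k$ be uniformly Lipschitz $\eta_k$-minimizers of $J_{a_k}$ in $B^+_{T_k}$, with $w_k(s,0)=h(s)$. Suppose that, for some $\theta\in[0,\pi]$,
\begin{equation}\label{hyp}
J(w_k,B^+_{T_k})=O(T_k)\qquad\mbox{and}\qquad\D_\theta(w_k,B^+_{T_k})=o(T_k).
\end{equation}
If $w_k\to V$ locally uniformly, then $V$ is a minimizer of~\eqref{P} and $F(V)=-\sigma\cos\theta$.
\end{lem}

\begin{proof}
The difference
\begin{equation}\label{lin}
e(w+\varphi)-e(w)=\nabla w\cdot\nabla\varphi+\tfrac12|\nabla\varphi|^2+W(w+\varphi)-W(w)
\end{equation}
is affine in $\nabla w$. For $\varphi\in C_c^\infty(\R^2_+)$ its integral therefore passes to the limit along $w_k$, and $V$ is a minimizer.

To compute the flux, we translate $w_k$ near the origin and then restore its trace. Fix $\zeta\in C_c^\infty(B_{1/2};[0,1])$ with $\zeta=1$ near $0$, and fix $\tau\in(-1,1)$. Let
\[
\zeta_k:=\zeta(\cdot/T_k),\qquad w_k^\tau(z):=w_k\big(z+\tau\zeta_k(z)e_1\big).
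\]
All energies below are taken in $B^+_{T_k}$. A change of variables gives
\[
J_{a_k}(w^\tau_k)-J_{a_k}(w_k)=\tau I_k+o(1),\qquad I_k:=\int\partial_sw_k\,\nabla w_k\cdot\nabla\zeta_k-e(w_k)\,\partial_s\zeta_k.
\]
Indeed, the error is at most $C\big(T_k^{-2}+\|\nabla a_k\|_\infty\big)J(w_k)$.

By~\eqref{hyp} and the Cauchy--Schwarz inequality, up to errors $o(T_k)$ in $L^1$ we have
\[
e(w_k)=2W(w_k),\qquad\partial_sw_k\,\nabla w_k=2W(w_k)\sin\theta\,\nu_\theta,\qquad\nabla\Phi(w_k)=2W(w_k)\,\nu_\theta.
\]
Since $|\nabla\zeta_k|\le C/T_k$ and $e_1=\sin\theta\,\nu_\theta+\cos\theta\,\omega_\theta$, it follows that
\begin{align*}
I_k&=-\cos\theta\int2W(w_k)\,\omega_\theta\cdot\nabla\zeta_k+o(1)\\
&=-\cos\theta\int\big(\partial_s\Phi(w_k)\,\partial_t\zeta_k-\partial_t\Phi(w_k)\,\partial_s\zeta_k\big)+o(1)\\
&=\cos\theta\int_\R\zeta_k(s,0)\,(\Phi\circ h)'(s)\,ds+o(1)=\sigma\cos\theta+o(1).
\end{align*}

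Now set
\[
\varphi_k(s,t):=\big(h(s)-h(s+\tau\zeta_k(s,0))\big)(1-t)^+ .
\]
Then $w_k^\tau+\varphi_k$ has the same boundary values as $w_k$, so that
\begin{equation}\label{comp}
-\eta_k\le\tau\sigma\cos\theta+o(1)+\int a_k\big(e(w_k^\tau+\varphi_k)-e(w_k^\tau)\big).
\end{equation}
The integrand is bounded by $C(|\varphi_k|+|\nabla\varphi_k|)$. As $h$ is monotone, the contribution of $\{|s|>A\}$ is at most $C\int_{\{|s|>A-1\}}h'$, uniformly in $k$. On $\{|s|\le A,\ t\le1\}$ and for large $k$, we have $w_k^\tau=w_k(\cdot+\tau e_1)$ and
\[
\varphi_k=\varphi:=f(s)(1-t)^+,\qquad f:=h-h(\cdot+\tau).
\]
So we can pass to the limit in~\eqref{comp}, using~\eqref{lin}. With $V^\tau:=V(\cdot+\tau e_1)$, the equation for $V$ gives
\begin{align*}
0&\le\tau\sigma\cos\theta+\int_{\R^2_+}\big(e(V^\tau+\varphi)-e(V^\tau)\big)\\
&\le\tau\sigma\cos\theta-\int_\R f(s)\,\partial_tV(s+\tau,0)\,ds+C\|f\|^2_{H^1(\R)}.
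\end{align*}
As $\tau\to0$ we have $f/\tau\to-h'$ in $L^1(\R)$. Also $\|f\|_{W^{1,\infty}}\le C|\tau|$ and $\|f\|_{W^{1,1}}\to0$, whence $\|f\|_{H^1}^2=o(|\tau|)$. Therefore
\[
0\le\tau\big(\sigma\cos\theta+F(V)\big)+o(|\tau|).
\]
Since $\tau$ can have either sign, the claim follows.
\end{proof}

The next lemma deduces~\eqref{hyp} from the boundary values alone.

\begin{lem}\label{dir}
Assume~\eqref{wts} and let $\theta\in(0,\pi)$. Let $b_k:\overline{B^+_{T_k}}\to[-1,1]$ be uniformly Lipschitz, and suppose that, for each $\lambda>0$,
\begin{equation}\label{bk}
b_k(z)-q(z\cdot\nu_\theta)\to0\quad\mbox{uniformly on }\{|z\cdot\nu_\theta|\ge\lambda T_k\}.
\end{equation}
If $w_k$ is an $\eta_k$-minimizer of $J_{a_k}$ in $B^+_{T_k}$ with $w_k=b_k$ on $\partial B^+_{T_k}$, then~\eqref{hyp} holds.
\end{lem}

\begin{proof}
Let $q_\theta(z):=q(z\cdot\nu_\theta)$ and $\tilde w_k:=[q_\theta]_{b_k,d}$, where $d:=\dist(\cdot,\partial B^+_{T_k})$. These functions are uniformly Lipschitz, and they differ from $q_\theta$ only where $d<|b_k-q_\theta|\le2$.

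The line $\{z\cdot\nu_\theta=0\}$ is transversal to $\partial B^+_{T_k}$. Hence the part of this set where $|z\cdot\nu_\theta|<\lambda T_k$ has area at most $C_\theta(\lambda T_k+1)$. The remaining part has area $o(T_k)$, by~\eqref{bk}. Since $\lambda$ is arbitrary and the integrand of $\D_\theta$ vanishes for $q_\theta$, we get $\D_\theta(\tilde w_k)=o(T_k)$. Then $J(\tilde w_k)=O(T_k)$, by~\eqref{bog}.

As $a_k\to1$ uniformly, comparison with $\tilde w_k$ gives $J(w_k)\le J(\tilde w_k)+o(T_k)$. By~\eqref{bog}, this implies $\D_\theta(w_k)\le\D_\theta(\tilde w_k)+o(T_k)$.
\end{proof}

\begin{prop}\label{planar}
The flux is a homeomorphism from the set of planar minimizers, with the topology of $C^1_{\rm loc}(H)$, onto $[-\sigma,\sigma]$. The minimizer $U_\theta$ with flux $-\sigma\cos\theta$ satisfies $\partial_sU_\theta>0$ in $\R^2_+$, and $U_\theta(T\,\cdot)$ converges to the wedge $K_\theta$ as $T\to\infty$.
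\end{prop}

\begin{proof}
\emph{Step 1: the angle.} Let $U$ be a minimizer and $T_k\to\infty$. By Proposition~\ref{cpt} and Lemma~\ref{dens}, along a subsequence $U(T_k\,\cdot)$ converges to some wedge $K_\theta$, and $J(U,B^+_{T_k})/T_k\to\sigma$. By the divergence theorem,
\[
\frac1{T_k}\int_{B^+_{T_k}}\nu_\theta\cdot\nabla\Phi(U)\to\sigma\cos\theta+\sigma\int_0^\theta\sin(\theta-\phi)\,d\phi=\sigma.
\]
So~\eqref{hyp} holds, and Lemma~\ref{fl} gives $F(U)=-\sigma\cos\theta$. In particular $\theta$ does not depend on the sequence. Thus, as $T\to\infty$, $U(T\,\cdot)$ converges to $K_\theta$ and $\D_\theta(U,B_T^+)=o(T)$.

\emph{Step 2: uniqueness and monotonicity.} Let $U$ and $\tilde U$ be minimizers with the same angle $\theta$. For $\tau\ge0$ set $U^*:=\tilde U(\cdot-\tau e_1)$ and $b:=\max\{U,U^*\}$. Then $b=h$ on the wall.

Let $V_T$ minimize $J$ in $B_T^+$ with boundary values $b$. By~\eqref{lattice} and the minimality of $U$, the function $\max\{V_T,U\}$ is again such a minimizer. Doing the same with $U^*$, we may assume that $V_T\ge b$. In $B_T^+$ we have $J(V_T)\le J(b)=O(T)$ and, by~\eqref{bog},
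\[
\D_\theta(V_T)\le\D_\theta(b)\le\D_\theta(U)+\D_\theta(U^*)=o(T).
\]
The $V_T$ are uniformly Lipschitz in $B^+_{T/2}$. By Lemma~\ref{fl}, a subsequence converges to a minimizer $V\ge b\ge U$ with $F(V)=F(U)$. If $V\not\equiv U$, Hopf's lemma would give $\partial_tV>\partial_tU$ on the wall, and so $F(V)>F(U)$. Hence $V=U$, and therefore $U^*\le U$.

Taking $\tau=0$ and exchanging $U$ and $\tilde U$, we see that $F$ is injective. Taking $\tilde U=U$ and $\tau>0$, we get $\partial_sU\ge0$. The inequality is strict in $\R^2_+$ by the strong maximum principle.

\emph{Step 3: existence.} Given $\theta\in(0,\pi)$, minimize $J$ in $B_k^+$ with boundary values $h(s-t\cot\theta)$. By Lemma~\ref{dir}, and Lemma~\ref{fl} applied in $B^+_{k/2}$, a subsequence converges to a minimizer with flux $-\sigma\cos\theta$. The set of minimizers is compact in $C^1_{\rm loc}(H)$, and $F$ is continuous on it by dominated convergence. So the image of $F$ is $[-\sigma,\sigma]$, and $F$ is a homeomorphism.
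\end{proof}

\subsection{Comparison with axially symmetric minimizers}

We return to arbitrary $n\ge2$. The following result turns information at one large scale into a pointwise inequality.

\begin{prop}\label{core}
Let $\theta\in(0,\pi)$, $R_k\to\infty$ and $\eta_k\to0$. Let $u_k$ be uniformly Lipschitz $\eta_k$-minimizers of $J$ in $B^+_{R_k}$, equal to $h(x_1)$ on the wall, and converging locally uniformly to $u$. Suppose that
\begin{equation}\label{side}
u_k(R_k\,\cdot)\to-1\quad\mbox{uniformly on compact subsets of }\{y\in H\cap B_1:\ y\cdot\nu_\theta<0\}.
\end{equation}
Then $u(x)\le U_\theta(x_1,x_n)$ for all $x\in H$.
\end{prop}

\begin{proof}
\emph{Step 1: the barrier.} By~\eqref{side} there are $\delta_k\to0$, with $\delta_kR_k\ge1$, such that
\begin{equation}\label{del}
u_k\le-1+\delta_k\quad\mbox{in }\overline{B^+_{R_k/2}}\cap\{x\cdot\nu_\theta\le-\delta_kR_k\}.
\end{equation}
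Set $L_k:=R_k/8$ and $T_k:=\sqrt{\delta_k}\,R_k$, and let $A_k\subset\R^2$ be the half-disk $B^+_{T_k}$. For $z=(s,t)\in\overline{A_k}$ and $\xi=(\xi_1,\xi')\in S^{n-2}\subset\R^{n-1}$, define
\[
X_k(z,\xi):=\big((L_k+s)\xi_1-L_k,\ (L_k+s)\xi',\ t\big).
\]
For large $k$, the solid of revolution $D_k:=X_k(A_k\times S^{n-2})$ lies in $B^+_{R_k/2}$. Its volume element is $L_k^{n-2}a_k(z)\,dz\,d\xi$, where $a_k:=(1+s/L_k)^{n-2}$ satisfies~\eqref{wts}. If $n=2$, then $d\xi$ is the counting measure on $\{\pm1\}$.

Each $X_k(\cdot,\xi)$ is an isometric embedding, and
\begin{equation}\label{first}
X_k(z,\xi)\cdot e_1\le s .
\end{equation}
Consider the uniformly Lipschitz functions
\[
b_k(z):=\max\Big\{h(s-t\cot\theta),\ \max_{\xi\in S^{n-2}}u_k(X_k(z,\xi))\Big\}.
\]
By~\eqref{first} and the monotonicity of $h$, we have $b_k(s,0)=h(s)$. Moreover~\eqref{bk} holds. Indeed, where $z\cdot\nu_\theta\ge\lambda T_k$ the first entry of the maximum tends to $1$. Where $z\cdot\nu_\theta\le-\lambda T_k$ it tends to $-1$, and so does the second entry: this follows from~\eqref{del}, because for large $k$
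\[
X_k(z,\xi)\cdot\nu_\theta\le z\cdot\nu_\theta\le-\lambda T_k\le-\delta_kR_k .
\]

Let $V_k$ minimize $J_{a_k}$ in $A_k$ with boundary values $b_k$ and $|V_k|\le1$. Define $\tilde V_k$ in $D_k$ by $\tilde V_k(X_k(z,\xi)):=V_k(z)$. Then $\tilde V_k\ge u_k$ on $\partial D_k$.

\emph{Step 2: slicing.} The function $\min\{u_k,\tilde V_k\}$ is a competitor for $u_k$ in $D_k$. Hence~\eqref{lattice} gives
\[
J(\max\{u_k,\tilde V_k\},D_k)\le J(\tilde V_k,D_k)+\eta_k.
\]
Let $w_{k,\xi}:=\max\{u_k(X_k(\cdot,\xi)),V_k\}$. The coordinates $z$ and $\xi$ are orthogonal. Discarding the derivatives in $\xi$ on the left-hand side, we obtain
\begin{equation}\label{slice}
L_k^{n-2}\int_{S^{n-2}}\big(J_{a_k}(w_{k,\xi},A_k)-J_{a_k}(V_k,A_k)\big)\,d\xi\le\eta_k.
\end{equation}
The integrand is nonnegative, since $w_{k,\xi}=b_k$ on $\partial A_k$.

Fix $x'\in\R^{n-2}$, and choose $\lambda_k\downarrow0$ so slowly that $\eta_k\lambda_k^{2-n}\to0$. The set
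\[
\{\xi\in S^{n-2}:\ \xi_1>0,\ |L_k\xi'-x'|<\lambda_k\}
\]
has measure at least $c(\lambda_k/L_k)^{n-2}$. By~\eqref{slice}, it contains a point $\xi_k$ such that $w_k:=w_{k,\xi_k}$ is a $C\eta_k\lambda_k^{2-n}$-minimizer of $J_{a_k}$ in $A_k$.

By elliptic estimates the $V_k$, and hence the $w_k$, are uniformly Lipschitz in $B^+_{T_k/2}$. Lemmas~\ref{dir} and~\ref{fl} show that every subsequential limit of $w_k$ is a minimizer with flux $-\sigma\cos\theta$. Thus $w_k\to U_\theta$, by Proposition~\ref{planar}.

Finally $L_k(1-\xi_{k,1})\le L_k|\xi_k'|^2\to0$, so that $X_k((s,t),\xi_k)\to(s,x',t)$. Passing to the limit in $u_k(X_k(\cdot,\xi_k))\le w_k$, we conclude that $u(s,x',t)\le U_\theta(s,t)$.
\end{proof}

\begin{rem}\label{refl}{\rm
Replacing $u(x)$, $W(t)$ and $h(s)$ with $-u(-x_1,x',x_n)$, $W(-t)$ and $-h(-s)$ preserves all our assumptions and changes $\theta$ into $\pi-\theta$. So each upper bound by the family $U_\theta$ comes with a corresponding lower bound.}
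\end{rem}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Observe that
\begin{equation}\label{incl}
\{y\in H:\ y\cdot\nu_\beta<0\}\subset H\setminus K_\theta\qquad\mbox{if }0\le\theta<\beta<\pi.
\end{equation}

(i) In view of Proposition~\ref{planar}, only the ordering remains. By~\eqref{incl}, Proposition~\ref{core} applies to $u_k:=U_\theta$ and gives $U_\theta\le U_\beta$ for $\theta<\beta<\pi$. The case $\beta=\pi$ follows by continuity. The inequality is strict in $\R^2_+$ by the strong maximum principle.

(ii) By Lemma~\ref{B3}, every solution lies between two planar solutions that are nondecreasing in $x_1$. These are minimizers by Lemma~\ref{B2}, so they lie between $U_0$ and $U_\pi$. The limits as $x_1\to\pm\infty$ are given by Lemma~\ref{B1}.

(iii) Part~(i) shows that (c) implies~(b), and Lemma~\ref{B2} shows that (b) implies~(a). Let now $u$ be a minimizer. By Proposition~\ref{cpt} and Lemma~\ref{dens}, there are $R_k\to\infty$ and $\theta\in[0,\pi]$ such that $u(R_k\,\cdot)$ converges to the wedge $K_\theta$. Then~\eqref{incl}, Proposition~\ref{core} and Remark~\ref{refl} give
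\begin{equation}\label{sand}
u\le U_\beta\ \mbox{ for all }\beta\in(\theta,\pi),\qquad u\ge U_\beta\ \mbox{ for all }\beta\in(0,\theta).
\end{equation}
We let $\beta\to\theta$, using~(ii) when one of the two intervals is empty, and obtain $u=U_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $\theta\in\{\alpha,\pi-\alpha\}$, the function $q(z\cdot\nu_\theta)$ is a monotone solution with angle $\theta$, so it equals $U_\theta$. Conversely, suppose that $U_\theta(z)=f(z\cdot\nu)$ for a unit vector $\nu$. As $h$ is not constant, we may assume $\nu_1>0$. The boundary condition gives $f(r)=q(r\sin\alpha/\nu_1)$, and the equation then forces $\nu_1=\sin\alpha$. Hence $U_\theta$ is one of the solutions above.
\end{proof}

\section{Proof of Theorem~\ref{reg}}\label{S4}

In this section we assume~\eqref{nd}. The main point is that the angle seen at any admissible scale is the angle of the microscopic profile, even though the wall is curved.

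\begin{prop}\label{scales}
Let $u_k$ and $r_k$ be admissible. If $u_k(r_k\,\cdot)$ converges to the wedge $K_\theta$, then $u_k\to U_\theta(x_1,x_n)$ in $C^1_{\rm loc}(H)$.
\end{prop}

\begin{proof}
We may assume that $u_k$ converges in $C^1_{\rm loc}(H)$ to a solution $u$ of~\eqref{P}. It suffices to prove~\eqref{sand}. By Remark~\ref{refl}, it is enough to fix $\beta\in(\theta,\pi)$ and to show that $u\le U_\beta$.

Let $R_k:=r_k^{1/n}$. In $B_{R_k}$ we have $|g_k-I|\le C\e_kR_k$. Hence, by~\eqref{ub}, $u_k$ is an $\eta_k$-minimizer of the Euclidean energy in $B^+_{R_k}$, with
\[
\eta_k:=C\e_kR_k^n=C\e_kr_k\to0.
\]
To apply Proposition~\ref{core} it remains to verify~\eqref{side} for the angle $\beta$. We pass from the scale $r_k$ to the scale $R_k$ with an explicit barrier.

\emph{Step 1: a supersolution.} For a small $\delta>0$ set
\[
\psi(y):=y\cdot\nu_\beta+\delta\big(|y'|^2-(n-1)(y\cdot\omega_\beta)^2\big),
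\]
so that $\Delta\psi=-2\delta$. On $K_\theta$ we have $y\cdot\nu_\beta\ge c\,|(y_1,y_n)|$. Thus, for small $\delta$,
\begin{equation}\label{pos}
\psi>0\quad\mbox{in }(K_\theta\cap\overline{B_1})\setminus\{0\}.
\end{equation}
The signed distance $d$ from $\{\psi=0\}$, taken positive where $\psi>0$, equals $\psi+O(\delta^2)$ in $C^2(\overline{B_1})$. We fix $\delta$ so that also $\Delta d\le-\delta$ in $\overline{B_1}$.

Let $d_k$ be the signed distance from $r_k\{\psi=0\}$ in the metric $g_k$, computed within $B_{4r_k}$. Since $g_k(r_k\,\cdot)\to I$ smoothly, $r_k^{-1}d_k(r_k\,\cdot)\to d$ in $C^2(\overline{B_1})$. So $|\nabla d_k|_{g_k}=1$ and $\Delta_{g_k}d_k\le-\delta/(2r_k)$ in $B_{r_k}$, for large $k$.

For $\tau\in\R$ let $w_\tau:=q(d_k+\tau)+r_k^{-2}$. With $q$ and $q'$ evaluated at $d_k+\tau$,
\[
\Delta_{g_k}w_\tau-W'(w_\tau)\le-\frac{\delta\,q'}{2r_k}+W'(q)-W'(q+r_k^{-2}).
\]
Where $|q|$ is close to $1$ the right-hand side is negative, because $W''>0$ there. Elsewhere $q'\ge c$, and it is at most $-c\,r_k^{-1}+Cr_k^{-2}$. So, for large $k$, every $w_\tau$ is a strict supersolution in $B_{r_k}$.

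\emph{Step 2: boundary values.} Let $\ell_k:=(\log r_k)^2$. We claim that $w_\tau>u_k$ on $\partial B^+_{r_k}$ for all $\tau\ge3\ell_k$ and large $k$. Since $q$ tends to $1$ exponentially, $w_\tau>1$ wherever $d_k\ge-2\ell_k$. By~\eqref{pos}, this covers the points of the wall with $x_1\ge-\ell_k$. It also covers the points of the hemisphere where $\psi(x/r_k)\ge0$. On the rest of the wall, $u_k\le h(-\ell_k)<-1+r_k^{-2}<w_\tau$.

The remaining points $x$ have $x/r_k$ in the compact set $\{y\in H:|y|=1,\ \psi(y)\le0\}$. By~\eqref{pos}, this set lies at some distance $2\lambda>0$ from $K_\theta$. In $B_{\lambda r_k}(x)\cap\R^n_+$ the function $1+u_k$ is therefore uniformly small, so that
\[
\Delta_{g_k}(1+u_k)\ge c\,(1+u_k).
\]
On the part of the wall inside this ball, $1+u_k\le Ce^{-cr_k}$ by~\eqref{nd}. We compare $1+u_k$ with
\[
Ce^{-cr_k}+2\exp\big(\gamma\big(\sqrt{1+|\cdot-x|^2}-\lambda r_k\big)\big),
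\]
which satisfies the opposite differential inequality for a small fixed $\gamma>0$. This gives $1+u_k(x)<r_k^{-2}$ and proves the claim.

\emph{Step 3: sliding.} For large $\tau$ we have $w_\tau>1$ in $B_{r_k}$. As $\tau$ decreases to $3\ell_k$, Steps~1 and~2 exclude a first contact with $u_k$. Hence
\[
u_k\le q(d_k+3\ell_k)+r_k^{-2}\quad\mbox{in }B^+_{r_k}.
\]
Since $d_k(0)=0$ and $R_k/r_k\to0$, we have $d_k(R_ky)/R_k\to y\cdot\nu_\beta$ uniformly in $B_1$. Also $\ell_k/R_k\to0$. This proves~\eqref{side} for the angle $\beta$.
\end{proof}

For part~(iii) we use the interior theory, in the following form.

\begin{thm}[Savin~\cite{Sa}]\label{savin}
Assume~\eqref{W} and $W''(\pm1)>0$. Let $w_k$ minimize $J$ in $B_{\rho_k}$, with $\rho_k\to\infty$ and $w_k(0)=0$. Suppose that, for a unit vector $\nu$, $w_k(\rho_ky)\to{\rm sign}(y\cdot\nu)$ locally uniformly in $B_1\setminus\nu^\perp$. Then $w_k\to q(x\cdot\nu)$ in $C^1_{\rm loc}(\R^n)$.
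\end{thm}

We recall how this follows from the improvement of flatness theorem of~\cite{Sa}. That theorem provides $0<\gamma_1<\gamma_2<1$ and $\bar\delta>0$ with the following property. If the zero set of a minimizer contains $0$ and has height at most $b\in[1,\bar\delta l]$ in a cylinder of size $l$ centered at $0$, then it has height at most $\gamma_1b$ in a rotated cylinder of size $\gamma_2l$.

Here we start with $b/l\to0$ and iterate until the height drops below $1$. The size is then at least $\gamma_1l/b\to\infty$. Since $w_k$ has opposite signs on the two sides of each slab, the rotation at the $j$th step is $O((\gamma_1/\gamma_2)^jb/l)$, and the total rotation tends to $0$. So any limit of $w_k$ is an entire minimizer that vanishes at $0$ and has blow-down $\{y\cdot\nu>0\}$. Such an asymptotically flat minimizer is one-dimensional by~\cite{Sa}, and hence equals $q(x\cdot\nu)$.

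\begin{proof}[Proof of Theorem~\ref{reg}]
For each $p\in\Gamma$ choose a chart $\Psi_p:B_c\to\R^n$, with bounds on all derivatives uniform in $p$, such that
\[
\Psi_p(0)=p,\qquad D\Psi_p(0)\in O(n),\qquad\Psi_p^{-1}(\Omega)=B_c^+,\qquad\mathfrak d\circ\Psi_p=x_1\mbox{ on the wall}.
\]
Then $D\Psi_p(0)$ maps $e_1$ to $\nabla\mathfrak d(p)$ and $e_n$ to $N(p)$. For any $p_k\in\Gamma$, the sequence $u_k(x):=v_k(\Psi_{p_k}(\e_kx))$ is admissible.

\emph{Proof of (i) and (ii).} Let $p_k\to p$. By Theorem~\ref{main}, any subsequence has a further subsequence along which $u_k\to U_\vartheta$ for some $\vartheta$. Given $\lambda_j\downarrow0$, choose indices $k_j$ in this subsequence, growing so fast that
\[
r_j:=\frac{\lambda_j}{\e_{k_j}}\to\infty,\qquad\frac{|p_{k_j}-p|}{\lambda_j}\to0,\qquad\lambda_j^{-n}\|v_{k_j}-(2\chi_E-1)\|_{L^1(\Omega)}\to0.
\]
The scales $r_j$ are admissible. By Proposition~\ref{cpt} and Lemma~\ref{dens}, every subsequence of $u_{k_j}(r_j\,\cdot)$ subconverges to a wedge. By Proposition~\ref{scales}, this wedge must be $K_\vartheta$. Consequently $(E-p)/\lambda_j\to\pi_p^{-1}(K_\vartheta)$.

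Since $\lambda_j$ is arbitrary, this proves~(i) with $\theta(p):=\vartheta$, and it shows that $\vartheta$ depends only on $E$ and $p$. Therefore
\begin{equation}\label{cont}
u_k\to U_{\theta(p)}\ \mbox{ in }C^1_{\rm loc}(H)\qquad\mbox{whenever }p_k\to p.
\end{equation}
By a diagonal argument,~\eqref{cont} implies that $p\mapsto U_{\theta(p)}$ is continuous. So $\theta$ is continuous, by Proposition~\ref{planar}. Now~(ii) follows from~\eqref{cont} and the compactness of $\Gamma$.

\emph{Proof of (iii).} Suppose that, along a subsequence, $\xi_k\to p\in\Gamma$ and $|v_k(\xi_k)|\le m$. To prove~\eqref{grad}, it suffices to show that $\e_k|\nabla v_k(\xi_k)|$ cannot tend to $0$. Let $p_k\in\Gamma$ be closest to $\xi_k$, and write $\xi_k=\Psi_{p_k}(\e_kx_k)$, $r_k:=|x_k|$ and $\theta:=\theta(p)$. We pass to subsequences freely.

If $r_k$ is bounded, then $x_k\to x$ with $|U_\theta(x_1,x_n)|\le m$, and by~\eqref{cont}
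\[
\e_k|\nabla v_k(\xi_k)|\to|\nabla U_\theta(x_1,x_n)|\ge\partial_sU_\theta(x_1,x_n)>0.
\]
When $x_n=0$, the last inequality comes from~\eqref{nd}.

Suppose now that $r_k\to\infty$. As above, $u_k(r_k\,\cdot)$ converges to the wedge $K_\theta$. The choice of $p_k$ gives $x_k'/r_k\to0$, and so $x_k/r_k\to\omega_\theta$. Let $\rho_k:=x_{k,n}$, which tends to infinity by Lemma~\ref{B1}. We claim that
\begin{equation}\label{flat}
u_k(x_k+\rho_ky)\to{\rm sign}(y\cdot\nu_\theta)\quad\mbox{locally uniformly in }B_1\setminus\nu_\theta^\perp.
\end{equation}
For $\theta\in(0,\pi)$ this is clear, since $\rho_k/r_k\to\sin\theta$. For $\theta=0$ we use case~(II) of Proposition~\ref{cpt}, with centers $x_k-\rho_ke_n$ and scales $\rho_k$. Lemma~\ref{dens} gives $e_n\in M$, hence $G=\{y_n<1\}$, and~\eqref{flat} follows because $\nu_0=-e_n$. The case $\theta=\pi$ is symmetric.

Next, $u_k$ has a zero at bounded distance from $x_k$. Otherwise, case~(I) at a slowly diverging scale would give $M=\emptyset$, against Lemma~\ref{dens}.

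We apply Theorem~\ref{savin} to $v_k$, dilated by $1/\e_k$ around this zero, in the ball of radius $\rho_k/2$. As the charts are asymptotically isometric there,~\eqref{flat} yields
\[
\e_k\nabla v_k(\xi_k)-\sqrt{2W(v_k(\xi_k))}\,\big(\sin\theta\,\nabla\mathfrak d(p)-\cos\theta\,N(p)\big)\to0.
\]
This completes the proof of~\eqref{grad}, and it also proves~\eqref{normal}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{cpt}}\label{AppA}

The first two steps adapt the usual $\Gamma$-convergence argument~\cite{Mo87,ORS} to our assumptions. The classification of cones in Step~4 goes back to~\cite{Al}.

We record the boundary datum by a set $Q\subset\R^n\setminus H'$. In case~(I), $Q:=\emptyset$. In case~(II), $Q:=\{y_n<0\}$ if $x_{k,1}/r_k\to+\infty$, and $Q:=\emptyset$ otherwise. In case~(III), $Q:=\{y_n<0<y_1\}$. In this appendix $G$ is extended so that $G\setminus H'=Q$, and ``energy'' means the rescaled energy that defines $\mu_k$.

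\medskip
\emph{Step 1: lower bound.} We have $|\nabla\Phi(\hat u_k)|\,dy\le\mu_k$, and these measures are locally bounded by~\eqref{ub}. Moreover $W(\hat u_k)\to0$ in $L^1_{\rm loc}$. So, along a subsequence, $\hat u_k\to2\chi_G-1$ and $\mu_k\rightharpoonup\mu$.

In cases~(II) and~(III), extend $\Phi(\hat u_k)$ to $\{y_n<0\}$ as a function independent of $y_n$. The extension converges to $\sigma\chi_G$. As $h$ is monotone, its variation in $\{y_n<0\}$ converges to $\sigma\Hn\llcorner(\partial Q\cap\{y_n<0\})$. Lower semicontinuity of the variation gives, in all cases,
\[
\mu\ge\sigma\Hn\llcorner(\partial^*G\cap H').
\]

\emph{Step 2: upper bound.} Let $S$ have locally finite perimeter, with $S\setminus H'=Q$ and $S\triangle G\Subset B_\rho$. We show that
\begin{equation}\label{upper}
\mu(B_\rho)\le\sigma\Hn\big(\partial^*S\cap H'\cap\overline{B_\rho}\big).
\end{equation}

Two sequences $w_k,\tilde w_k$ with values in $[-1,1]$, bounded energy and the same $L^1$ limit in a fixed annulus or slab can be glued there at cost $o(1)$. To see this, divide the region into about $cr_k$ layers of width $1/r_k$. Linear interpolation across a layer $\Sigma$ costs at most $C$ times the energies of $w_k$ and $\tilde w_k$ in $\Sigma$, plus $Cr_k\int_\Sigma|w_k-\tilde w_k|$. The average of this quantity over the layers tends to $0$. Note that gluing preserves a common trace on the wall.

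Fix $\rho'>\rho$. By the Modica--Mortola theorem~\cite{Mo87}, for any set $S'$ of locally finite perimeter there are functions with values in $[-1,1]$ that converge in $L^1(B_{2\rho'})$ to $2\chi_{S'}-1$, and whose energy measures converge to $\sigma\Hn\llcorner\partial^*S'$. In case~(I) we take this sequence for $S'=S$.

In cases~(II) and~(III) we take it for $S'=S+\delta e_n$, with $\delta>0$ small. In the slab $\{0<y_n<\delta\}$ we glue it to the rescaling of $[q(x_1)]_{h(x_1),\,x_n}$. The latter has the correct trace and the same limit in the slab. Its energy in the part of the slab inside $B_{\rho'}$ is at most $C\delta+o(1)$. Indeed, before rescaling it is Lipschitz and differs from $q(x_1)$ only in $\{x_n<|h(x_1)-q(x_1)|\}$, whose intersection with $B_{\rho'r_k}(x_k)\cap H$ has measure $o(r_k^{n-1})$.

Letting $\delta\to0$ diagonally, we obtain in all cases functions that have the correct trace, converge to $2\chi_S-1$, and have energy at most $\sigma\Hn(\partial^*S\cap H'\cap\overline{B_{\rho'}})+o(1)$ in $B_{\rho'}\cap H'$. We glue them to $\hat u_k$ in $B_{\rho'}\setminus B_\rho$, use minimality, and let $\rho'\downarrow\rho$. This proves~\eqref{upper}.

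Taking $S=G$ gives $\mu=\sigma\Hn\llcorner M$, where $M=\partial^*G\cap H'$ up to a null set. Then~\eqref{upper} says that $G$ minimizes the perimeter among the sets equal to $Q$ outside $H'$. This settles case~(I).

\medskip
\emph{Step 3: case (II).} Passing to the complement, we may assume $Q=\emptyset$, so that $G\subset H$. Intersecting a competitor with the half-space $H$ does not increase its perimeter. Hence $G$ minimizes the perimeter in $\R^n$ without constraint. A perimeter minimizer contained in a half-space is empty or a half-space, see~\cite[Chapter~17]{Gi}.

\medskip
\emph{Step 4: case (III), when $G$ is a cone.} Let $\phi\in[0,\pi]$ be the polar angle of $(y_1,y_n)$ and let $Z(y):=(-y_n,0,y_1)$, so that $\nabla\phi=Z/|Z|^2$. Let $\varrho\ge0$ be a smooth radial cutoff. For small $\tau>0$, deform $H$ by changing $\phi$ into $\phi+\tau\varrho\cos\phi$. This map is bi-Lipschitz onto its image and smooth off $\Gamma_0$, and it opens a gap along each half of the wall. Add to the deformed set the gap along $\{y_1>0\}$. The result is a competitor whose boundary in $H$ is the image of $M$.

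Since $M$ is a cone, $\nabla^M\varrho$ is radial, hence orthogonal to $Z$. Also ${\rm div}_MZ=0$. The first variation therefore gives
\[
0\le\int_M{\rm div}_M(\varrho\cos\phi\,Z)\,d\Hn=-\int_M\varrho\,\sin\phi\,\frac{|Z^\top|^2}{|Z|^2}\,d\Hn,
\]
where $Z^\top$ is the tangential part of $Z$. So $Z$ is normal to $M$ almost everywhere in $\R^n_+$, and $\chi_G$ depends only on $\phi$ there. Thus $M$ is a finite union of half-hyperplanes $P_{\phi_j}$, with $0\le\phi_1<\phi_2<\dots\le\pi$. Their number is odd, because of the form of $Q$.

If there were at least three, then $\gamma:=\phi_2-\phi_1<\pi$. Change the phase in the product of the triangle with vertices $0,\omega_{\phi_1},\omega_{\phi_2}$ and the ball $\{|y'|<\Lambda\}$. The perimeter decreases by $c\,(1-\sin\frac\gamma2)\Lambda^{n-2}-O(\Lambda^{n-3})$, which is positive for large $\Lambda$. Hence $M=P_\theta$ for some $\theta$.

\medskip
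\emph{Step 5: case (III) in general.} Radial deformations preserve $Q$ and $H$, so $M$ is stationary for them. The usual monotonicity formula then shows that $\rho^{1-n}\mu(B_\rho)$ is nondecreasing, and that it is constant only if $G$ is a cone. It is bounded, by~\eqref{ub}.

Let $\lambda_j\to0$ or $\lambda_j\to\infty$. If $k_j$ grows fast enough, the scales $\lambda_jr_{k_j}$ are admissible, and the corresponding energy measures have the same limits as $\lambda_j^{1-n}\mu(\lambda_j\,\cdot)$. These limits are thus covered by Steps~1 and~2, and they have constant density ratio. By Step~4 they come from wedges, so the ratio equals $\kappa_0$. Hence $\rho^{1-n}\mu(B_\rho)$ has the same limit at $0$ and at $\infty$. So $G$ is a cone, and Step~4 concludes the proof. \qed

\section{Some consequences of the maximum principle}\label{AppB}

The first two lemmas use the sliding method~\cite{BN}. For entire solutions, the second one is due to~\cite{AAC}.

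\begin{lem}\label{B1}
If $\Delta v=W'(v)$ and $|v|\le1$ in $\R^n_+$, and $v=1$ on the wall, then $v\equiv1$. The same holds with $-1$ in place of $1$.

In particular, let $u_k$ be admissible, or a sequence of solutions of~\eqref{P}. If $x_k$ are admissible points with $x_{k,1}\to\pm\infty$ and $x_{k,n}$ bounded, then $u_k(x_k)\to\pm1$.
\end{lem}

\begin{proof}
For $\lambda>0$ let $\gamma''=W'(\gamma)$, $\gamma(0)=1$ and $\gamma'(0)=-\lambda$. Then $\gamma'=-\sqrt{2W(\gamma)+\lambda^2}\le-\lambda$. Hence, for large $\tau$,
\[
v(x)\ge\gamma(x_n+\tau)\quad\mbox{in }H.
\]
Let $\tau_*$ be the least $\tau\ge0$ with this property, and suppose that $\tau_*>0$. For $0<\tau<\tau_*$ the inequality fails at some point, necessarily with $x_n\le2/\lambda$. Letting $\tau\uparrow\tau_*$ and translating parallel to the wall, we find a solution $\bar v\ge\gamma(x_n+\tau_*)$ that equals $1$ on the wall and has a contact point. The contact point is interior, as $\gamma(\tau_*)<1$. By the strong maximum principle the two functions coincide, which is false on the wall.

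So $v\ge\gamma(x_n)$. As $\lambda\to0$ we have $\gamma\to1$ locally uniformly, and thus $v\equiv1$. The last assertion follows by translating parallel to the wall and passing to the limit.
\end{proof}

\begin{lem}\label{B2}
A solution of~\eqref{P} with $\partial_1u\ge0$ is a minimizer.
\end{lem}

\begin{proof}
By the strong maximum principle, $|u|<1$ and $\partial_1u>0$ in $\R^n_+$. Let $D\Subset\R^n_+$ be a ball, and let $v$ minimize $J$ in $D$ with $v=u$ on $\partial D$ and $|v|\le1$. Then $|v|<1$ in $\overline D$. By Lemma~\ref{B1}, $u(\cdot+\tau e_1)>v$ in $\overline D$ for large $\tau$. On $\partial D$ this inequality holds for every $\tau>0$. Decreasing $\tau$ and using the strong maximum principle, we get $u\ge v$. Similarly $u\le v$.

Every compact subset of $\R^n_+$ lies in such a ball. We conclude by the density of $C_c^\infty(B_r^+)$ in $H^1_0(B_r^+)$.
\end{proof}

\begin{lem}\label{B3}
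Problem~\eqref{P} has a largest and a smallest solution. Both are independent of $x'$ and nondecreasing in $x_1$.
\end{lem}

\begin{proof}
Let $\Lambda>\|W''\|_\infty$ and $w_0:=1$. Let $w_{j+1}$ be the unique bounded solution of
\[
-\Delta w_{j+1}+\Lambda w_{j+1}=\Lambda w_j-W'(w_j)\ \mbox{ in }\R^n_+,\qquad w_{j+1}=h(x_1)\ \mbox{ on the wall}.
\]
The right-hand side is increasing in $w_j$. By induction and the maximum principle, we have $-1\le w_{j+1}\le w_j$, and each $w_j$ is independent of $x'$, nondecreasing in $x_1$, and above every solution of~\eqref{P}. The limit of $w_j$ is the largest solution. Starting from $-1$ we obtain the smallest one.
\end{proof}

\end{document}
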